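\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the Approximation Scheme for the\\ Two-Dimensional Knapsack Problem with Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-dimensional knapsack problem with rotations (2DKR), we want to pack a most profitable subset of given rectangles into a square, where each rectangle may be turned by $90^\circ$. Kar, Khan, and Wiese (2026) recently obtained a PTAS for the cardinality case. Their main step is a resource contraction lemma: some near-optimal packing leaves a strip of constant relative height empty. They prove it by decomposing the packing into corridors and then into a carefully bounded number of containers.

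We give a short proof of this lemma that uses neither corridors nor containers. Menger's theorem, applied to a uniform grid, frees a strip at the cost of items of small total \emph{area}. One pigeonhole argument turns the small loss of area into a small loss of \emph{profit}. The PTAS then follows from the known algorithm for resource augmentation. The same proof covers the weighted case with skewed items.
\end{abstract}

\section{Introduction}

An instance of the \emph{two-dimensional knapsack problem with rotations} (2DKR) consists of a square $K=[0,N]\times[0,N]$ and a set $I$ of $n$ items. Item $i$ is an open rectangle with a positive integer width $w(i)$, height $h(i)$, and profit $p(i)$. A \emph{packing} of a set $S\subseteq I$ places its items inside $K$, axis-parallel and pairwise disjoint, and it may rotate any of them by $90^\circ$. We seek a packing that maximizes $p(S):=\sum_{i\in S}p(i)$. In the \emph{cardinality case} all profits equal $1$. We write $\OPT$ for an optimal solution and $a(S)$ for the total area of the items in $S$.

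The problem is strongly NP-hard~\cite{LTWYC90}. For the cardinality case, Jansen and Zhang~\cite{JZ04} gave a $(2+\eps)$-approximation, and G\'alvez, Grandoni, Ingala, Heydrich, Khan, and Wiese~\cite{GGIHKW21} improved the ratio to $4/3+\eps$. The existence of a polynomial time approximation scheme (PTAS) was a well-known open question~\cite{CKPT17} until Kar, Khan, and Wiese~\cite{KKW26} answered it.

\subsection{Our contribution}

We give a new and much shorter proof of their main result.

\begin{theorem}[\cite{KKW26}]\label{thm:ptas}
The cardinality case of 2DKR admits a PTAS.
\end{theorem}

We keep the plan of~\cite{KKW26}. It has long been known how to compete with the best packing of a slightly lower knapsack~\cite{JS09,GGIHKW21}. So it suffices to prove a \emph{resource contraction lemma}, which says that almost all of $\OPT$ fits into such a knapsack.

The proof of this lemma in~\cite{KKW26} starts from the corridor decomposition of Adamaszek and Wiese~\cite{AW15}. It recursively cuts the corridors into containers, setting aside some thin items. The thick containers are shrunk to free a strip, which receives the thin items and the thin containers. Small items are reinserted in a further step. The parameters of this construction depend on each other circularly, and resolving this requires a new polylogarithmic bound on the number of containers.

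We replace all of this by two steps. The first one ignores profits. We lay an $m\times m$ grid over the packing and join two neighboring cells if some item touches both. Since horizontal and vertical items cannot cross, this graph has only $O(m)$ vertices of degree three or more, where the constant depends on the lengths of the items. By Menger's theorem, some $O(\sqrt m)$ cells then separate two opposite sides of the knapsack. The items touching these cells have total area $O(1/\sqrt m)$. Once they are gone, we slide one part of the packing towards the other, and a strip becomes free.

The deleted items may carry most of the profit, and they need not fit into the strip. Therefore, in the second step we apply the first step to the same packing at about $2/\eps$ rapidly decreasing scales. Consider an item deleted at scale $j$. If it is also deleted at a finer scale, then it belongs to a set whose area is so small that it fits into the strip of scale $j$. Otherwise $j$ is the \emph{last} scale that deletes the item. Each item has at most one last scale, so at some scale we lose little profit.

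Apart from Menger's theorem and shelf packing, we use only the results on resource augmentation from~\cite{GGIHKW21}, on which~\cite{KKW26} relies as well. Our argument works for arbitrary profits, so it also proves the second approximation scheme of~\cite{KKW26}, with an explicit threshold.

\begin{theorem}[\cite{KKW26}]\label{thm:skewed}
For every $\eps>0$ there is a constant $\eps_{\mathrm{skew}}>0$ such that weighted 2DKR has a polynomial time $(1+\eps)$-approximation on instances in which every item has a side of length at most $\eps_{\mathrm{skew}}N$.
\end{theorem}

\subsection{Other related work}

The notion of resource contraction, and the idea of rotating thin items into a freed strip, come from~\cite{GGIHKW21}. Besides~\cite{KKW26}, the work closest to ours is that of Grandoni, Kratsch, and Wiese~\cite{GKW19}. They free a strip of height $N/|\OPT|^{O(1/\eps)}$ using planar separators and a separating chain of items, and they choose a scale at which the thin items fit into this strip. Their graph has a vertex for each large item, and their strip shrinks as $|\OPT|$ grows. Our graph has constant size.

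Bansal, Caprara, Jansen, Pr\"adel, and Sviridenko~\cite{BCJPS09} showed that packings become structured after discarding items of small total area. Our first step is in this spirit but does not use their lemma. The bound on grid cuts in Section~\ref{sec:grid} is a variant of a folklore argument related to the planar separator theorem~\cite{LT79,AST94}. Averaging over disjoint classes of items is the usual shifting technique~\cite{HM85}. For the general weighted case, the setting without rotations, and lower bounds on the running time, see~\cite{KKW26}.

\section{The Grid Cut Framework}\label{sec:grid}

Let $G$ be a subgraph of the $m\times m$ grid graph that contains all $m^2$ vertices. A \emph{top--bottom path} is a path of $G$ from the top row to the bottom row. A \emph{left--right path} is a path of $G$ from the first column to the last column. By planarity, every top--bottom path shares a vertex with every left--right path.

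\begin{lemma}\label{lem:cut}
If $G$ has $b$ vertices of degree at least three, then some set of at most $\sqrt{b+4m}$ vertices meets all top--bottom paths or meets all left--right paths.
\end{lemma}

\begin{proof}
Let $s$ be the smallest size of a set that meets all paths of one of the two kinds. By Menger's theorem (Lemma~\ref{lem:menger}), there are $s$ vertex-disjoint top--bottom paths, and there are $s$ vertex-disjoint left--right paths. Call a vertex \emph{special} if it has degree at least three or lies on the boundary of the grid.

Any path $P$ of the first family and any path $Q$ of the second share a special vertex. To see this, start at a common vertex and walk along $P$. A common vertex that is not special has degree two and is an inner vertex of both paths. Both paths therefore use both of its edges, and the next vertex of $P$ is common again. As $P$ ends on the boundary, we eventually reach a special common vertex.

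Each vertex lies on at most one path of each family, so the $s^2$ pairs $(P,Q)$ give distinct special vertices. Hence $s^2\le b+4m$.
\end{proof}

\subsection{Resource augmentation}

We need two results from~\cite{GGIHKW21}, which build on the PTAS of Jansen and Solis-Oba~\cite{JS09} for a knapsack that may be enlarged in one dimension. Fix $\delta>0$. In a \emph{container packing}, the items lie in disjoint rectangular boxes called containers. Each container holds a single vertical stack, a single horizontal row, or only items that are at most a $\delta$-fraction of its size in each dimension.

\begin{lemma}[\cite{GGIHKW21}]\label{lem:containers}
Let $\delta>0$ be a constant.
\begin{enumerate}
\item[(i)] If a set $S$ is packed in an $x\times y$ box, then a subset of profit at least $(1-O(\delta))p(S)$ has a container packing with $O_\delta(1)$ containers in an $x\times(1+\delta)y$ box.
\item[(ii)] For every constant $c$, there is a polynomial time algorithm for 2DKR whose output has at least $1-O(\delta)$ times the profit of the best container packing in $K$ with at most $c$ containers.
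\end{enumerate}
\end{lemma}

Taking $\delta\le\mu$ sufficiently small, so that in particular $(1+\delta)(1-\mu)\le1$, gives the form that we use.

\begin{corollary}\label{cor:ra}
For all constants $\eps,\mu\in(0,1)$, there is a polynomial time algorithm for 2DKR that returns a packing in $K$ of profit at least $(1-\eps)p(S)$, for every set $S\subseteq I$ that can be packed in $[0,N]\times[0,(1-\mu)N]$.
\end{corollary}

\section{PTAS for the cardinality case}\label{sec:ptas}

From now on we scale all lengths so that $K=[0,1]^2$. Let $\eps\in(0,1)$ and define
\[
r:=\lceil 2/\eps\rceil,\qquad k_j:=3^{5^j}\quad(j\ge1),\qquad \mu:=1/k_{r+1}.
\]
Thus $k_1=243$ and $k_{j+1}=k_j^5$.

\begin{lemma}[Resource contraction lemma]\label{lem:contraction}
Let $S$ be a set of items with arbitrary profits that is packed in $K$, and suppose that each of them has a side of length at most $\mu$. Then a subset of $S$ of profit at least $(1-\eps)p(S)$ can be packed in $[0,1]\times[0,1-\mu]$.
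\end{lemma}

We first derive the PTAS from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We compute two solutions and return the larger one.

The first is a largest packing with at most $1/(\eps\mu^2)$ items. We find it by trying all such sets of items, all orientations, and a constant number of placements. Indeed, in a packing that minimizes the sum of all coordinates, no item can move left or down. Then each coordinate is a sum of side lengths of a subset of the packed items. If $|\OPT|\le1/(\eps\mu^2)$, this solution is optimal.

The second is the output of Corollary~\ref{cor:ra}. At most $1/\mu^2$ items of $\OPT$ have both sides longer than $\mu$. So if $|\OPT|>1/(\eps\mu^2)$, the other items form a set $S$ with $|S|\ge(1-\eps)|\OPT|$. By Lemma~\ref{lem:contraction} and Corollary~\ref{cor:ra}, the second solution has at least $(1-\eps)^3|\OPT|$ items. Rescaling $\eps$ proves the theorem.
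\end{proof}

It remains to prove Lemma~\ref{lem:contraction}. We begin with a version that bounds the lost area instead of the lost profit.

\begin{lemma}\label{lem:strip}
Let $k\ge2$ be an integer and let $S$ be packed in $K$. Suppose that for each item of $S$, the shorter side is at most $k^{-4}$, and the longer side is at most $k^{-4}$ or at least $k^{-1}$. Then there is a set $D\subseteq S$ with $a(D)\le18/k$ such that $S\setminus D$ can be packed in $[0,1]\times[0,1-k^{-4}]$.
\end{lemma}

\begin{proof}
Let $m:=k^3$ and $\tau:=k^{-4}\le1/m$. Widths and heights refer to the given packing. The \emph{grid lines} $x=t/m$ and $y=t/m$, for $t=0,\dots,m$, divide $K$ into $m\times m$ closed \emph{cells}. The \emph{halo} of an item is the open rectangle obtained by moving each of its four sides outwards by $\tau$. An item \emph{visits} a cell if its halo intersects that cell.

\medskip\noindent\textbf{Clearing the grid lines.}
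Delete every item that lies entirely within distance $2\tau$ of some grid line. These items have total area at most $2\cdot4\tau m=8/k$.

If an item has height at most $\tau$ and its halo meets a horizontal grid line, then we have just deleted it. So a remaining item of height at most $\tau$ visits only one row. Likewise, a remaining item of width at most $\tau$ visits only one column. Every item is of at least one of these kinds.

Let $G$ be the graph on the cells in which two cells with a common side are adjacent if some remaining item visits both. The cells visited by a remaining item form a straight path in $G$.

\medskip\noindent\textbf{Counting cells of degree at least three.}
Call a remaining item \emph{horizontal} if its width is at least $1/k$, and \emph{vertical} if its height is at least $1/k$. An item that visits two columns has width more than $\tau$, so it is horizontal by our assumption. Similarly, an item that visits two rows is vertical. A cell of degree at least three has a neighbor in its row and a neighbor in its column. It is therefore visited by a horizontal item and by a vertical item.

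In each row, choose an inclusion-minimal set of horizontal items that visits all cells of this row that are visited by horizontal items. No cell is visited by three chosen items, because among three intervals with a common point, one is covered by the other two. Each chosen item visits at least $m/k$ of the $m$ cells of the row, so we choose at most $2k$ items in the row. Choose vertical items in each column in the same way. In total we choose at most $4km$ items.

Call the first two and the last two cells visited by a chosen item its \emph{end cells}. Since $\tau\le1/m$, a chosen horizontal item runs through each of its other cells from the left side to the right side. A chosen vertical item runs through each of its other cells from the bottom to the top. A cell of degree at least three is visited by a chosen item of each kind. As these two items are disjoint, it is an end cell of at least one of them. Hence $G$ has $b\le16km$ cells of degree at least three.

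\medskip\noindent\textbf{Cutting.}
Lemma~\ref{lem:cut} gives a set $X$ of at most $\sqrt{16km+4m}\le5k^2$ cells that meets all top--bottom paths or all left--right paths of $G$. After rotating the whole packing together with the grid if necessary, we may assume that it meets all top--bottom paths.

Delete every remaining item that visits a cell of $X$. Such an item is contained in the row or the column of that cell, so the total area of these items is at most $2|X|/m\le10/k$. Let $D$ be the set of all items deleted so far. Then $a(D)\le18/k$.

\medskip\noindent\textbf{Sliding.}
Let $U$ be the set of cells that can be reached in $G-X$ from a cell of the top row outside $X$. Then $U$ contains no cell of the bottom row, and $U\cup X$ contains the top row. The cells visited by an item of $S\setminus D$ form a path in $G-X$. So either all of them are in $U$, and we call the item \emph{upper}, or none of them is, and we call it \emph{lower}.

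Move all upper items down by $\tau$. Each of them stays inside its original halo, which avoids the bottom row. Thus it stays inside $K$ and inside the union of the cells in $U$. Lower items do not intersect these cells, so we again have a packing. The upper items now lie below height $1-\tau$. The lower items do not visit the top row, so they lie below height $1-1/m\le1-\tau$.
\end{proof}

We now apply this lemma with $k=k_1,\dots,k_r$ and pick a good scale.

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
For $j=1,\dots,r$, let $M_j$ be the set of items in $S$ whose longer side lies in the interval $(k_j^{-4},k_j^{-1})$. Since $\mu\le k_j^{-4}$, Lemma~\ref{lem:strip} applies to $S\setminus M_j$ with $k=k_j$. It gives a set $D_j\subseteq S\setminus M_j$ with $a(D_j)\le18/k_j$ such that $S\setminus(M_j\cup D_j)$ can be packed in $[0,1]\times[0,1-k_j^{-4}]$. Split $D_j$ into
\[
R_j:=D_j\cap(D_{j+1}\cup\dots\cup D_r)\qquad\text{and}\qquad L_j:=D_j\setminus R_j .
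\]

The sets $M_1,\dots,M_r$ are pairwise disjoint because their intervals are. The sets $L_1,\dots,L_r$ are pairwise disjoint because an item is in $L_j$ only if $j$ is the last index for which it is in $D_j$. Hence there is an index $j$ with
\[
p(M_j)+p(L_j)\le \frac2r\,p(S)\le\eps\, p(S).
\]
Fix this $j$ and discard $M_j\cup L_j$.

Pack $S\setminus(M_j\cup D_j)$ as above. This leaves an empty strip at the top of $K$ of height $k_j^{-4}=k_j/k_{j+1}\ge243/k_{j+1}$. It remains to pack $R_j$, whose area satisfies
\[
a(R_j)\le\sum_{\ell=j+1}^{r}\frac{18}{k_\ell}\le\frac{36}{k_{j+1}}.
\]
Rotate each item of $R_j$ so that its height is at most $\mu\le1/k_{j+1}$. By shelf packing (Lemma~\ref{lem:nfdh}), $R_j$ fits into a box of width $1$ and height $2a(R_j)+\mu\le73/k_{j+1}$. We place this box at the bottom of the empty strip. Above it, a height of at least $170/k_{j+1}\ge\mu$ stays empty.
\end{proof}

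The contraction lemma of~\cite{KKW26} also asserts that the packing uses $O_\eps(1)$ containers. This form follows from ours. Apply Lemma~\ref{lem:containers}(i) with $\delta=\min\{\eps,\mu/2\}$ to the packing from Lemma~\ref{lem:contraction}. This loses another $O(\eps)$-fraction of the profit and leaves a strip of height $\mu/2$ empty.

\subsection{Extension to skewed items}

\begin{proof}[Proof of Theorem~\ref{thm:skewed}]
Let $\eps_{\mathrm{skew}}:=\mu$. Then Lemma~\ref{lem:contraction} applies to all of $\OPT$, so the algorithm of Corollary~\ref{cor:ra} returns a profit of at least $(1-\eps)^2p(\OPT)$. Rescaling $\eps$ proves the theorem with $\eps_{\mathrm{skew}}=2^{-2^{O(1/\eps)}}$.
\end{proof}

\appendix

\section{Technical Tools}

\subsection{Menger's theorem}

\begin{lemma}[{see \cite[Theorem~3.3.1]{Die17}}]\label{lem:menger}
Let $A$ and $B$ be sets of vertices in a finite graph. The minimum size of a set of vertices that meets every path from $A$ to $B$ equals the maximum number of vertex-disjoint paths from $A$ to $B$.
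\end{lemma}

\subsection{Next-Fit-Decreasing-Height}

\begin{lemma}[\cite{CGJT80}]\label{lem:nfdh}
A set $R$ of rectangles of width at most $1$ and height at most $h$ can be packed in a box of width $1$ and height $2a(R)+h$.
\end{lemma}

\begin{proof}
Take the rectangles in order of non-increasing height and put them side by side on a shelf. Open a new shelf whenever the next rectangle does not fit. Let $H_1\ge H_2\ge\cdots$ be the heights of the shelves. The rectangles on shelf $t$, together with the first one on shelf $t+1$, have total width more than $1$, and each has height at least $H_{t+1}$. Their area thus exceeds $H_{t+1}$. Summing over $t$ counts each rectangle at most twice, so $H_2+H_3+\cdots\le2a(R)$. Finally, $H_1\le h$.
\end{proof}

\end{document}
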